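\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bm,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
\newcommand{\by}{\bm y}

\title{Sample Complexity of Generic Tensor Recovery to Within One Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a generic real or complex $n\times\dots\times n$ tensor of fixed order $k\geq 3$ and CP rank $d$ is, with high probability, uniquely determined by uniformly random entries as soon as every slice contains $d$ of them and their number exceeds $d(kn-k+1)$. The rank may be any function of $n$ with $d\leq n^{k-1}/k-\omega(n^{k-2})$, which covers all but a vanishing fraction of the ranks below the generic rank. The bound is within one entry of optimal, and we determine exactly when the number of completions becomes finite. For constant $d$, the sample complexity is $n\log n+(d-1)n\log\log n+O(n)$, which closes the gap left by Hamaguchi and Tanigawa. The proof analyzes closures and stresses in the rigidity matroid of a random $k$-partite hypergraph.
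\end{abstract}

\section{Introduction}
Let $\mathbb{F}\in\{\mathbb{R},\C\}$. The {\em (CP) rank} of an order $k$ tensor $T\in\mathbb{F}^{n\times\dots\times n}$ is the least $d$ for which
\begin{equation}\label{eq:tensor}
T=\sum_{j=1}^d x_j^1\otimes\dots\otimes x_j^k
\end{equation}
with $x_j^i\in\mathbb{F}^n$. Each term has
\[
r:=kn-k+1
\]
degrees of freedom. Tensor completion asks how many random entries are needed to determine a tensor of low rank.

There are two obvious obstructions. One needs at least $dr$ entries in total, and at least $d$ entries in every {\em slice}, that is, in every set of positions obtained by fixing one index. We prove that, at the cost of one extra entry, there is no other obstruction.

\subsection{Problem setting}
We work in the setting of Hamaguchi and Tanigawa~\cite{HT}, except that the rank may grow with $n$.
\begin{description}
\item[Recovery:] A {\em completion} is a tensor over $\mathbb{F}$ of rank at most $d$ that has the observed entries. We ask when $T$ is the only completion. The question is information theoretic. The known polynomial-time guarantees use about $n^{k/2}$ entries even for constant rank~\cite{BM,LM}.
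\item[Entries:] $T$ is {\em generic}: the coordinates of the vectors in (\ref{eq:tensor}) are algebraically independent over $\mathbb{Q}$.
\item[Sampling:] The entries are revealed in a uniformly random order. We write $M_d$ for the first time at which every slice contains $d$ revealed entries.
\end{description}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $\mathbb{F}\in\{\mathbb{R},\C\}$, let $k\geq 3$ be fixed, and let $d=d(n)\geq1$ satisfy
\begin{equation}\label{eq:range}
\frac{n^{k-1}/k-d}{n^{k-2}}\to\infty .
\end{equation}
Let $T$ be a generic tensor of order $k$ and rank $d$. With probability tending to $1$ as $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] The first $m$ entries have finitely many completions if and only if $m\geq\max\{M_d,dr\}$.
\item[(b)] The first $\max\{M_d,dr+1\}$ entries determine $T$, and also the $d$ terms of (\ref{eq:tensor}) up to order.
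\end{itemize}
\end{theorem}

Thus the time of unique recovery is located to within one entry, and it is exactly $M_d$ whenever $M_d>dr$.

\begin{cor}\label{cor:main}
In the setting of Theorem~\ref{thm:main}:
\begin{itemize}
\item[(a)] If $d$ and $c\in\mathbb{R}$ are fixed, the probability that $\lfloor n(\log n+(d-1)\log\log n+c)\rfloor$ random entries determine $T$ tends to $\exp(-k\ee^{-c}/(d-1)!)$.
\item[(b)] If $d\geq 8\log n$, then $dr+1$ random entries determine $T$ with probability tending to $1$, while for large $n$ no set of $dr-1$ entries does.
\end{itemize}
\end{cor}

The closest earlier result is that of~\cite{HT}. For constant $d$, they proved finiteness at time $M_d$ and uniqueness at time $M_{d+1}\approx n\log n+dn\log\log n$, and they suggested that the second coefficient should be $d-1$. Corollary~\ref{cor:main}(a) confirms this. For generic tensors of growing rank, Ashraphijuo and Wang~\cite{AW} gave a bound of order $n^2(d+\log n)$. When all entries are known, the results of Blomenhofer and Casarotti~\cite{BC} and Massarenti and Mella~\cite{MM} give uniqueness of the decomposition for $d\leq n^k/r-r-1$.

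The same two obstructions appear in the Euclidean rigidity of random graphs. See~\cite{LNPR,Peled,DNS} for fixed dimension and~\cite{PP,KLM} for growing dimension. In particular, Peled and Peleg~\cite{PP} found a transition from the degree obstruction to the counting obstruction, the latter being attained asymptotically.

\subsection{Outline of the proof}
We use the rigidity formulation of~\cite{CMNT,HT}, in which the observed positions are the edges of a hypergraph. The proof has three ingredients.
\begin{description}
\item[(i) Closed sets.] We adapt the stationarity argument of \AA dlandsvik~\cite{Ad}, Nenashev~\cite{Nen}, and Blomenhofer and Casarotti~\cite{BC} to coordinate projections. It shows that, with at most $r^2$ exceptions, a new edge in the closure of a hypergraph has each of its $d$ terms fixed separately. For $k\geq3$, $r^2$ is negligible compared with $n^k$.
\item[(ii) A dichotomy.] We follow the growth of the closure, as Lew, Nevo, Peled and Raz~\cite{LNPR} did, and show that the closure of $dr$ random edges is nearly empty or nearly complete. An exchange argument, familiar from the singularity of random matrices~\cite{CTV}, excludes the first case.
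\item[(iii) One more edge.] As in~\cite{CO,HT}, uniqueness is controlled by the kernels of the Hessians of stresses. We show that the maximum rank of these Hessians has already stabilized at time $dr+1$. This confines the kernels essentially to one vertex class, which we show is enough.
\end{description}

Section~\ref{sec:pre} sets up the formulation. Sections~\ref{sec:closed}, \ref{sec:random} and~\ref{sec:kernel} treat (i), (ii) and (iii). Section~\ref{sec:main} completes the proof.

\subsection{Notations}
\paragraph{Hypergraphs.}
Let $V=V_1\sqcup\dots\sqcup V_k$ with $|V_i|=n$, let $\E=V_1\times\dots\times V_k$, and let $M=n^k$. An edge $e=(e_1,\dots,e_k)\in\E$ is also regarded as a subset of $V$. A {\em $k$-graph} is a subset of $\E$. A {\em box} is a product $A=A_1\times\dots\times A_k$ with $A_i\subseteq V_i$, and it {\em misses} the vertices outside $\bigcup_iA_i$.

For a $k$-graph $G$, a set $B\subseteq V$ and $v\in V$, let $\deg_B(v)$ be the number of edges $e\in G$ with $v\in e$ and $(e-v)\cap B=\emptyset$. For $X\subseteq\E$, put
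\[
\mu(X)=\frac{|X|}{M},\qquad \nu_G(X)=\frac{|X\setminus G|}{|\E\setminus G|}.
\]
For $x\in\C^V$ and $\sigma\subseteq V$, write $x^\sigma=\prod_{v\in\sigma}x_v$ and $x(\sigma)=\sum_{v\in\sigma}x_v$. Products and quotients of vectors are taken coordinatewise.

\paragraph{Random subgraphs.}
$G_m$ consists of the first $m$ edges in a uniformly random ordering of $\E$. We write a.a.s.\ for ``with probability tending to $1$'', and ``a.a.s.\ $X=o(1)$'' means that $X\to0$ in probability. We use Hoeffding's inequality~\cite{Hoe}: the fraction of a uniformly random $s$-subset lying in a given set deviates from its mean by more than $\eta$, in a given direction, with probability at most $\ee^{-2\eta^2s}$. Throughout, $\delta_0:=1/(256k)$.

\section{Rigidity Formulation of the Tensor Completion Problem}\label{sec:pre}
\paragraph{Configurations.}
A decomposition (\ref{eq:tensor}) is a {\em configuration} $\bp=(x_1,\dots,x_d)\in(\C^V)^d$. The entries observed on $G$ are
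\[
f_G(\bp)=\Big(\sum_{j=1}^d x_j^e\Big)_{e\in G}.
\]
A configuration $\bq=(z_1,\dots,z_d)$ {\em agrees with $\bp$ on a box $A$} if, for some permutation $\pi$, we have $z_l^e=x_{\pi(l)}^e$ for all $l$ and all $e\in A$. We call $G$ {\em globally rigid} if every complex $\bq$ with $f_G(\bq)=f_G(\bp)$ agrees with $\bp$ on $\E$. This implies unique recovery over both fields.

From now on $\bp$ is generic. Any two generic configurations are related by an automorphism of $\C$. Hence an algebraic statement that holds for one of them holds for all, and in particular it survives a permutation of $x_1,\dots,x_d$. We may take $\bp$ real. For distinct sets $\sigma_1,\dots,\sigma_d\subseteq V$,
\begin{equation}\label{eq:vdm}
\det\big(x_j^{\sigma_s}\big)_{j,s=1}^d\neq0,
\end{equation}
because different permutations contribute different monomials.

\paragraph{Motions and stresses.}
For $\by=(y_1,\dots,y_d)\in(\C^V)^d$, put
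\[
J_e(\by)=\sum_{j=1}^d x_j^e\,y_j(e).
\]
This is the derivative of the entry $e$ in the direction $(x_1y_1,\dots,x_dy_d)$. The linear forms $J_e$ represent a matroid ${\cal T}_d$ on $\E$, with rank function $\rho_d$ and closure $\cl$.

A {\em motion} of $G$ is a $\by$ with $J_e(\by)=0$ for all $e\in G$. A {\em stress} is an $\omega\in\C^G$ with $\sum_e\omega_eJ_e=0$. The space of stresses is $\Omega(G)$. A {\em coloop} of $G$ is an edge at which every stress vanishes, that is, an edge in no circuit of $G$. The stress condition says that $\sum_{e\ni v}\omega_ex_j^e=0$ for all $v$ and $j$. So, by (\ref{eq:vdm}), every vertex of a circuit lies in more than $d$ of its edges.

Let $U_G=\{(y(e))_{e\in G}:y\in\C^V\}$, and let $x\in\C^V$ act on $\C^G$ by multiplying the coordinate $e$ by $x^e$. Then
\[
\rho_d(G)=\dim(x_1U_G+\dots+x_dU_G).
\]
In particular, $\rho_1(G)=\dim U_G\leq r$ and $\rho_d(G)\leq\rho_{d+1}(G)\leq\rho_d(G)+r$.

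\paragraph{Frozen edges.}
Put $Z(y)=\{e\in\E:y(e)=0\}$. Let $Y(G)\subseteq\C^V$ be the span of all components $y_j$ of all motions of $G$, and let
\[
F(G)=\bigcap_{y\in Y(G)}Z(y)\subseteq\cl(G).
\]
Edges and boxes contained in $F(G)$ are called {\em frozen}. The set $F(G)$ grows with $G$, and $F(\cl(G))=F(G)$. Moreover, $\rho_d(G)=dr$ if and only if $F(G)=\E$.

A {\em level set} of a function on $V$ is a maximal subset of one class $V_i$ on which it is constant. For a general $y^*\in Y(G)$, we have $F(G)=Z(y^*)$, and every vector of $Y(G)$ is constant on each level set of $y^*$.

\begin{lemma}\label{lem:level}
Let $y\in\C^V$ and $Z=Z(y)$.
\begin{itemize}
\item[(a)] Each $V_i$ contains a level set of $y$ of size at least $\mu(Z)n$.
\item[(b)] If the level sets of size at least $\delta n$ cover $\alpha kn$ vertices, then $\mu(Z)\leq\alpha^k+k\delta$.
\item[(c)] If $\mu(Z)\geq1-\eta$ with $\eta<1/(k+1)$, then $Z$ contains a box missing at most $k\eta n$ vertices.
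\end{itemize}
\end{lemma}
\begin{proof}
Once the other $k-1$ vertices of an edge are fixed, the vertices of $V_i$ completing it to an edge of $Z$ lie in one level set. This gives (a). It also shows that at most $k\delta M$ edges of $Z$ meet a level set of size less than $\delta n$. At most $\alpha^kM$ edges avoid all such level sets, by the AM--GM inequality, and (b) follows. For (c), the box formed by the level sets in (a) has measure at least $1-k\eta>\eta$. So it meets $Z$, and hence it lies in $Z$.
\end{proof}

The next lemma is the degree-$d$ extension of~\cite{CMNT,HT}, in the form we need.

\begin{lemma}\label{lem:absorb}
Let $A$ be a nonempty box missing exactly the set $B$, let $v\in B$ have $\deg_B(v)\geq d$ in $G$, and let $A+v$ be the box obtained by adding $v$.
\begin{itemize}
\item[(a)] If $A$ is frozen, then so is $A+v$.
\item[(b)] If $f_G(\bq)=f_G(\bp)$ and $\bq$ agrees with $\bp$ on $A$, then it does so on $A+v$.
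\end{itemize}
\end{lemma}
\begin{proof}
(a) Each component $y_j$ of a motion is constant on each $A_i$, and the $k$ constants sum to zero. Subtracting them on the whole classes $V_i$ changes no $y_j(e)$, so assume $y_j=0$ outside $B$. Then $\sum_jx_{j,v}y_{j,v}x_j^{e-v}=0$ for $d$ edges $e$, and (\ref{eq:vdm}) gives $y_{j,v}=0$ for all $j$.

(b) Reorder and rescale $\bq$ so that $z_j=x_j$ outside $B$. Then $\sum_j(z_{j,v}-x_{j,v})x_j^{e-v}=0$ for $d$ edges $e$, and (\ref{eq:vdm}) applies again.
\end{proof}

\paragraph{Two facts from algebraic geometry.}
\begin{lemma}\label{lem:fiber}
Let ${\cal S}$ be the Zariski closure of the image of $f_G$, and let $t=f_G(\bp)$. Then ${\cal S}$ is smooth of dimension $\rho_d(G)$ at $t$, and $df_G$ has rank $\rho_d(G)$ at every point of $f_G^{-1}(t)$. The configurations without zero coordinates are dense in $f_G^{-1}(t)$.
\end{lemma}
\begin{proof}
The point $t$ is generic in ${\cal S}$, so the first sentence is generic smoothness. The fiber therefore has pure dimension $dkn-\rho_d(G)$. Its intersection with a coordinate hyperplane has smaller dimension, by the fiber dimension theorem applied to that hyperplane.
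\end{proof}

The trisecant lemma~\cite[Proposition 2.6]{CC} states that, if $X\subseteq\mathbb{P}^a$ is irreducible and nondegenerate and $\dim X+s\leq a$, then the span of $s$ general points of $X$ meets $X$ only in those points. For a variety parametrized by distinct monomials, it reads as follows.

\begin{lemma}\label{lem:trisecant}
Let $x_1,\dots,x_s$ be generic, and let $\Phi$ be a family of at least $s+kn$ subsets of $V$ of equal size. If $z\in\C^V$ and $(z^\sigma)_{\sigma\in\Phi}$ is a linear combination of the vectors $(x_j^\sigma)_{\sigma\in\Phi}$, then it is a multiple of one of them.
\end{lemma}

\section{Non-defectivity and the Structure of Closed Sets}\label{sec:closed}
This section is deterministic. The following proof is that of the stationarity lemma in~\cite{BC}, with the torus in place of a group acting irreducibly.

\begin{lemma}\label{lem:stationary}
If $H$ has no coloop in ${\cal T}_{d+r}$, then $\rho_d(H)=d\rho_1(H)$. Consequently $H\subseteq F(H)$.
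\end{lemma}
\begin{proof}
Let $U=U_H$, let $x_1,x_2,\dots$ be generic, and put $L_s=U\cap(x_1U+\dots+x_sU)$. Multiplying by one more generic vector shows that
\[
\dim L_s=\rho_1(H)+\rho_s(H)-\rho_{s+1}(H).
\]
Suppose $\rho_d(H)<d\rho_1(H)$. Since the $L_s$ increase, $L_{d-1}\neq0$. Since $\dim U\leq r$, we have $L_s=L_{s+1}\neq0$ for some $s<d+r$.

Regard $L_s$ as a symmetric rational function $\Lambda(x_1,\dots,x_s)$ with values in a Grassmannian. The space $\Lambda(x_2,\dots,x_{s+1})$ lies in $L_{s+1}$ and has the same dimension, so it equals $\Lambda(x_1,\dots,x_s)$. Thus $\Lambda$ does not depend on its first argument, and by symmetry it is constant.

Take $0\neq w\in L_s$. For all $t$ in a dense open subset of $(\C^*)^V$ we have $w\in\sum_jt^{-1}x_jU$, that is, $tw\in x_1U+\dots+x_sU$. The monomials $t^e$ are linearly independent, so the vectors $tw$ span all unit vectors indexed by the support of $w$. Stresses in ${\cal T}_{d+r}$ are orthogonal to $x_1U+\dots+x_sU$. Hence every edge in the support of $w$ is a coloop, a contradiction.

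So the sum $x_1U+\dots+x_dU$ is direct, which means that $y_j(e)=0$ on $H$ for every motion.
\end{proof}

\begin{prop}\label{prop:structure}
Every $k$-graph $G$ satisfies the following.
\begin{itemize}
\item[(a)] $|\cl(G)\setminus(G\cup F(G))|\leq r^2$.
\item[(b)] If $M>dkn$, then $\displaystyle 1-\mu(F(G))\leq\frac{|\E\setminus G|+d+r^2}{M-dkn}$.
\end{itemize}
\end{prop}
\begin{proof}
Let $C=\cl(G)$, and obtain $C^\circ$ from $C$ by deleting its coloops in ${\cal T}_{d+r}$. By Lemma~\ref{lem:stationary}, $\rho_d(C^\circ)=d\rho_1(C^\circ)$ and $C^\circ\subseteq F(C)=F(G)$. Also
\begin{equation}\label{eq:coloops}
|C\setminus C^\circ|=\rho_{d+r}(C)-\rho_{d+r}(C^\circ)\leq\rho_d(C)+r^2-\rho_d(C^\circ).
\end{equation}
Since $\rho_d(C)=\rho_d(G\cup C^\circ)\leq\rho_d(C^\circ)+|G\setminus C^\circ|$, we obtain (a).

For (b), let $y$ be a general element of $W=\{y\in\C^V:C^\circ\subseteq Z(y)\}$, and put $\beta=1-\mu(Z(y))$. As $Y(G)\subseteq W$, we have $C^\circ\subseteq Z(y)\subseteq F(G)$. All vectors of $W$ are constant on the level sets of $y$. By Lemma~\ref{lem:level}(a),
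\[
kn-\rho_1(C^\circ)=\dim W\leq k(\beta n+1),
\]
that is, $r-\rho_1(C^\circ)\leq\beta kn+1$. Now (\ref{eq:coloops}) and $\rho_d(C)\leq dr$ give
\[
\beta M-|\E\setminus G|\leq|C\setminus C^\circ|\leq\beta dkn+d+r^2.\qedhere
\]
\end{proof}

\section{Closures of Random Subgraphs}\label{sec:random}
In Sections~\ref{sec:random} and~\ref{sec:kernel}, except in Lemma~\ref{lem:extension}, we assume
\begin{equation}\label{eq:standing}
d\to\infty\qquad\text{and}\qquad R:=M-dkn\gg n^{k-1}.
\end{equation}
The second condition is (\ref{eq:range}). Note that $dr\gg n$ and $M-dr=(1+o(1))R\gg n^2$. Our goal in this section is the following.

\begin{prop}\label{prop:giant}
A.a.s.\ $G=G_{dr}$ has a frozen box missing $o(n)$ vertices, and $\nu_G(\cl(G))=1-o(1)$.
\end{prop}

\subsection{Distribution of the edges}
\begin{lemma}\label{lem:typical}
Fix $\eta>0$, and let $n$ be large.
\begin{itemize}
\item[(a)] Let $G=G_{dr}$ or $G=G_{dr+1}$. With probability at least $1-\ee^{-n}$, we have $|\nu_G(Z)-\mu(Z)|\leq\eta$ for all sets $Z=Z(y)$, and in particular for all boxes.
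\item[(b)] A.a.s., for every $B$ with $|B|\leq2\delta_0n$, at most $\eta n$ vertices $v\in V$ have $\deg_B(v)\leq d$ in $G_{\lceil dr/2\rceil}$. The same then holds in every larger $k$-graph.
\item[(c)] A.a.s.\ every circuit of $G_{dr}$ has at least $dr/(\ee k^2)$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $Z(y)$ is determined by at most $r$ of its edges whose incidence vectors span those of the others. So there are at most $(M+1)^r$ such sets. Apply Hoeffding's inequality to $\E\setminus G$, whose size is $\gg n^2$.

(b) Otherwise, for some $i$, a set $B'\subseteq V_i$ of more than $\eta n/k$ vertices has $\deg_B\leq d$. The box with sides $B'$ and $V_a\setminus B$ $(a\neq i)$ has measure at least $0.9|B'|/n$. It contains at most $d|B'|$ edges, which is at most a fraction $0.7|B'|/n$ of the $\lceil dr/2\rceil\geq1.45dn$ edges. For a given box this has probability $\ee^{-\Omega(dn)}$, and there are at most $2^{kn}$ boxes.

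(c) Let $a$ be the largest number of vertices that the circuit has in one class. The circuit has at least $da$ edges, and it lies in a box with all sides of size $a$. The probability that some such box contains $da$ edges is at most
\[
\binom na^k\binom{dr}{da}\Big(\frac an\Big)^{kda}\leq\Big[\Big(\frac{\ee n}{a}\Big)^k\Big(\ee k\Big(\frac an\Big)^{k-1}\Big)^d\Big]^a .
\]
For $a\leq n/(\ee k)$, the bracket is at most $\ee^k(a/n)^{d-k}=o(1)$, uniformly in $a$. So a.a.s.\ every circuit has $a>n/(\ee k)$.
\end{proof}

\begin{lemma}\label{lem:union}
Suppose that $G$ has the property in Lemma~\ref{lem:typical}(b), and that $|B_0|+\eta n\leq\delta_0n$. Let $B_1,B_2,\dots$ be vertex sets of size at most $\delta_0n$ such that $\deg_{B_l}(v)\leq d$ for all $v\in B_l\setminus B_0$. Then $|\bigcup_{l\geq1}B_l|\leq|B_0|+\eta n$.
\end{lemma}
\begin{proof}
Add the sets one at a time. By induction, the new union $B$ has size at most $2\delta_0n$. Every $v\in B\setminus B_0$ has $\deg_B(v)\leq d$, so $|B\setminus B_0|\leq\eta n$.
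\end{proof}

\subsection{A dichotomy for the closure}
The next lemma is a quantitative form of the closure growth argument in~\cite{LNPR}.

\begin{lemma}\label{lem:growth}
Let $\cl'$ be the closure of a matroid of rank at most $\rho$ on $\E$, and let $0<m<M$ and $\delta>0$. Then $\nu_{G_m}(\cl'(G_m))\geq1-\rho/m-2\delta$, except with probability at most $\ee^{-2\delta^2m}+m\ee^{-2\delta^2(M-m)}$.
\end{lemma}
\begin{proof}
Given $G_i$, the next edge increases the rank with probability $1-\nu_{G_i}(\cl'(G_i))$. The rank increases at most $\rho$ times. Compare with a binomial variable with $m$ trials and success probability $\rho/m+\delta$. Except with probability $\ee^{-2\delta^2m}$, some $i<m$ has
\[
\nu_{G_i}(\cl'(G_i))\geq1-\rho/m-\delta.
\]
Given $G_i$, the set $\E\setminus G_m$ is a uniformly random subset of $\E\setminus G_i$ of size $M-m$. So $\nu_{G_m}(\cl'(G_i))\geq\nu_{G_i}(\cl'(G_i))-\delta$, except with probability $\ee^{-2\delta^2(M-m)}$. Take a union bound over $i$.
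\end{proof}

\begin{lemma}\label{lem:dichotomy}
Fix $\eta>0$. With probability $1-O(\ee^{-n})$, the $k$-graph $G=G_{dr}$ satisfies $\nu_G(\cl(G))\leq\eta$ or $\mu(F(G))\geq1-\eta$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. A {\em pattern} is a family of disjoint sets, each contained in one class and of size at least $\delta n$. There are at most $(1+1/\delta)^{kn}$ patterns. For a pattern ${\cal P}$ covering $\alpha kn$ vertices, let $W_{\cal P}$ be the space of all $\by$ whose components are constant on each member of ${\cal P}$. Then
\[
\dim W_{\cal P}\leq d\big((1-\alpha)kn+k/\delta\big)=(1-\alpha+o(1))\,dr .
\]
Let $\cl_{\cal P}$ be the closure in the matroid of the forms $J_e|_{W_{\cal P}}$. By Lemma~\ref{lem:growth} and (\ref{eq:standing}), with probability $1-O(\ee^{-n})$ every pattern satisfies $\nu_G(\cl_{\cal P}(G))\geq\alpha-3\delta$.

Now let ${\cal P}$ consist of the level sets of size at least $\delta n$ of a general $y^*\in Y(G)$. All motions of $G$ lie in $W_{\cal P}$, so $\cl_{\cal P}(G)=\cl(G)$. By Proposition~\ref{prop:structure}(a) and Lemmas~\ref{lem:typical}(a) and~\ref{lem:level}(b),
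\[
\alpha-3\delta\leq\nu_G(\cl(G))\leq\mu(F(G))+2\delta\leq\alpha^k+(k+2)\delta .
\]
Hence $\alpha(1-\alpha)\leq(k+5)\delta$. If $\alpha=O(\delta)$, the same chain gives $\nu_G(\cl(G))=O(\delta)$. Otherwise $\alpha=1-O(\delta)$, and it gives $\mu(F(G))=1-O(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
Fix $\eta>0$. If $G$ is independent in ${\cal T}_d$, then $F(G)=\E$. Let ${\cal B}$ be the event that $G$ contains a circuit with at least $dr/(\ee k^2)$ edges and $\nu_G(\cl(G))\leq\eta$. By Lemmas~\ref{lem:typical}(c) and~\ref{lem:dichotomy},
\[
\mathbb{P}[\mu(F(G))<1-\eta]\leq\mathbb{P}[{\cal B}]+o(1).
\]
Given $G$, its last edge $e$ is uniform in $G$. So, conditioned on ${\cal B}$, it lies in a circuit with probability at least $1/(\ee k^2)$. In that case $\cl(G-e)=\cl(G)$, and therefore
\[
e\in\cl(G-e)\quad\text{and}\quad\nu_{G-e}(\cl(G-e))\leq2\eta .
\]
Conditioning on $G-e$ instead shows that the displayed event has probability at most $2\eta$. Thus $\mathbb{P}[{\cal B}]\leq2\ee k^2\eta$. Since $\eta$ is arbitrary, a.a.s.\ $\mu(F(G))=1-o(1)$. Lemmas~\ref{lem:level}(c) and~\ref{lem:typical}(a) finish the proof.
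\end{proof}

\subsection{Extending to the remaining vertices}
For constant $d$, statements of the following kind appear in~\cite{LNPR,HT}.

\begin{lemma}\label{lem:extension}
Let $d\geq1$ satisfy (\ref{eq:range}). A.a.s., for every $m\geq\max\{M_d,dr\}$, every nonempty set $B$ with $|B|\leq\delta_0n$ contains a vertex $v$ with $\deg_B(v)\geq d$ in $G_m$. If $d\geq8\log n$, then a.a.s.\ $M_d\leq dr$.
\end{lemma}
\begin{proof}
Order the edges by independent uniform labels in $[0,1]$, and let $G(p)$ consist of the edges with label at most $p$. Write $b=|B|$. The numbers $\deg_B(v)$ for $v\in B$ depend on disjoint sets of edges.

Suppose $d\geq8\log n$, and let $p=2.8d/n^{k-1}$. A.a.s.\ $G(p)\subseteq G_{dr}$. In $G(p)$, each $\deg_B(v)$ is binomial with mean at least $2d$. By Chernoff's bound, it is less than $d$ with probability at most $\ee^{-d/4}\leq n^{-2}$. So the expected number of bad sets is at most $\sum_{b\geq1}(kn\cdot n^{-2})^b=o(1)$. Singletons give $M_d\leq dr$.

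Suppose $d<8\log n$. Let $p_1=32\log n/n^{k-1}$, and define $p_0$ by
\[
\mathbb{P}[{\rm Bin}(n^{k-1},p_0)<d]=\frac{\log n}{n}.
\]
At $p_1$ this probability is at most $n^{-9}$, so $p_0\leq p_1$. The degrees within one class are independent, and hence a.a.s.\ $G(p_0)\subseteq G_{M_d}\subseteq G(p_1)$.

Let $B$ be bad in $G_{M_d}$. Then $\deg_B(v)<d$ in $G(p_0)$ for all $v\in B$. Since $G_{M_d}$ has minimum degree at least $d$, every $v\in B$ also lies in an edge meeting $B$ at least twice. So $G(p_1)$ has at least $b/k$ such edges. These $b+1$ events are independent.

At most $bn^{k-2}$ edges at $v$ meet $B-v$. So each of the first $b$ events has probability at most
\[
\frac{\log n}{n}(1-p_0)^{-bn^{k-2}}\leq\frac{\log n}{n}\,n^{64b/n}\leq\frac{\log n}{n}\,n^{1/(4k)}.
\]
At most $b^2n^{k-2}$ edges meet $B$ at least twice. So the last event has probability at most $\min\{1,32\ee kb\log n/n\}^{b/k}$. The union bound over sets of size $b$ is therefore at most
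\[
\Big[\frac{\ee k\log n}{b}\;n^{1/(4k)}\min\Big\{1,\frac{32\ee kb\log n}{n}\Big\}^{1/k}\Big]^b .
\]
Treating $b\leq\sqrt n$ and $b>\sqrt n$ separately, the bracket is at most $n^{-1/(4k)+o(1)}$. The sum over $b$ tends to zero.
\end{proof}

\section{Stress Kernels of Random Subgraphs}\label{sec:kernel}
For $\omega\in\Omega(G)$, define a symmetric bilinear form on $\C^V$ by
\[
Q^j_\omega(y,z)=\sum_{e\in G}\omega_e\,x_j^e\,y(e)z(e),
\qquad\text{and put}\qquad
K_j(G)=\bigcap_{\omega\in\Omega(G)}\ker Q_\omega^j .
\]
Up to diagonal scaling, these forms are the coordinated adjacency matrices of~\cite{HT}. Throughout this section, $H=G_{dr+1}$. We prove the following.

\begin{prop}\label{prop:kernel}
A.a.s.\ there are an index $i$ and a set $B_0\subseteq V\setminus V_i$ of size $o(n)$ such that, for all $j$ and all $a\neq i$, every vector of $K_j(H)$ is constant on $V_a\setminus B_0$.
\end{prop}

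\subsection{Series classes}
If $e$ is not a coloop of $G$, its {\em series class} $S_G(e)$ consists of the edges $g\in G$ for which $\omega_g=0$ and $\omega_e=0$ define the same hyperplane of $\Omega(G)$. We show that a typical series class is small.

The Szemer\'edi--Trotter theorem~\cite{ST} states that $a$ points and $b$ lines in the real plane have $O(a^{2/3}b^{2/3}+a+b)$ incidences. By generic projection, the same holds in any real projective space. We need a weighted consequence.

\begin{lemma}\label{lem:ST}
Let points in a real projective space have positive integer weights $w(P)$ of total at most $m$. Let $w(\ell)$ be the total weight on a line $\ell$. Call a pair of distinct points $(P,P')$ {\em $L$-rich} if the line $\ell$ through them satisfies
\[
L\max\{w(P),w(P')\}\leq w(\ell)\leq m/L .
\]
Then the sum of $w(P)w(P')$ over the $L$-rich pairs is $O(L^{-1/4}m^2)$.
\end{lemma}
\begin{proof}
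We may assume that $L$ is large, and we consider only lines spanned by rich pairs. Put $\theta=L^{-1/4}$, and call $P\in\ell$ {\em light} on $\ell$ if $w(P)\leq w(\ell)/L$. For fixed $P$, the lines on which $P$ is light have $\sum_\ell w(\ell)\leq2m$. So the lines whose light points weigh less than $\theta w(\ell)$ contribute at most $2\theta m^2$.

Let $\Lambda_i$ be the number of remaining lines with $2^i\leq w(\ell)<2^{i+1}$. Only indices with $2^i\leq m/L$ occur. Let $m_j$ be the total weight of the points with $2^j\leq w(P)<2^{j+1}$, so there are at most $m_j2^{-j}$ such points. Light points on the lines counted by $\Lambda_i$ have $2^j\leq2^{i+1}/L$. Put $s_i=\sum_jm_j^{2/3}2^{(j-i)/3}$, where the sum is over these $j$. Applying the Szemer\'edi--Trotter theorem for each $j$ gives
\[
\theta2^i\Lambda_i=O\big(\Lambda_i^{2/3}2^{i/3}s_i+m+2^i\Lambda_i/L\big).
\]
The last term is absorbed by the left side, so $4^i\Lambda_i=O(\theta^{-3}s_i^3+2^im/\theta)$. By Young's convolution inequality,
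\[
\sum_is_i^3\leq\Big(\sum_jm_j^2\Big)\Big(\sum_{t:\,2^t\geq L/2}2^{-t/3}\Big)^3=O(m^2/L).
\]
The remaining lines thus contribute at most $\sum_i4^{i+1}\Lambda_i=O(\theta^{-3}m^2/L)=O(\theta m^2)$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $e$ be the edge added at time $dr+2$, and let $H'=H+e$. A.a.s.\ $e\in\cl(H)$ and $|S_{H'}(e)|=o(d)$.
\end{lemma}
\begin{proof}
Let $g_0$ and $e'$ be the edges added at times $dr+1$ and $dr+3$, and let $H''=H'+e'$. Each non-coloop $g$ of $H''$ defines a real point $P_g\in\mathbb{P}(\Omega(H'')^*)$, namely the functional $\omega\mapsto\omega_g$. Give each point weight equal to the number of edges defining it.

{\em Step 1: the line through $P_e$ and $P_{e'}$ has small weight.}
By Proposition~\ref{prop:giant}, a.a.s.\ $g_0,e,e'\in\cl(G_{dr})$. Then each of these three edges carries a stress vanishing on the other two. So $P_{g_0},P_e,P_{e'}$ are defined and are not collinear. Let $\ell$ be the line through $P_e$ and $P_{e'}$. Given $H''$, $e$ and $e'$, the edge $g_0$ is uniform in $H$. Hence a.a.s.\ $w(\ell)=o(dr)$.

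Since $\Omega(H')$ is the hyperplane $\omega_{e'}=0$, every $g\in S_{H'}(e)$ has $P_g\in\ell$. So $s:=|S_{H'}(e)|\leq w(\ell)$.

{\em Step 2: the two points are light on $\ell$.}
Fix a small $\eta>0$. By a union bound, a.a.s.\ the conclusion of Lemma~\ref{lem:dichotomy} holds for $H-g$ for every $g\in H$. Call $g$ {\em dense} if $\mu(F(H-g))\geq1-\eta$.

For dense $g$, choose a maximal frozen box of $H-g$ missing at most $k\eta n$ vertices, and let $B_g$ be the set that it misses. By Lemma~\ref{lem:absorb}(a), every $v\in B_g$ has $\deg_{B_g}(v)<d$ in $H-g$, and so $\deg_{B_g}(v)\leq d$ in $H$. By Lemma~\ref{lem:union}, a.a.s.\ the union of the $B_g$ has size $o(n)$. This union is determined by $H$, so a.a.s.\ $e$ avoids it, by Lemma~\ref{lem:typical}(a). Then $e\in\cl(H-g)$ for every dense $g$.

If $g\in S_{H'}(e)-e$, then $e\notin\cl(H-g)$. So $g$ is not dense, and $\nu_{H-g}(\cl(H-g))\leq\eta$. Given such an $H'$, the expected number of $g\in S_{H'}(e)-e$ with $e'\in\cl(H-g)$ is therefore at most $2\eta s$.

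Every $g\neq e$ with $P_g=P_e$ is counted here. Indeed, $g\in S_{H'}(e)$. Moreover, a stress of $H+e'$ that is nonzero at $e'$ vanishes at $e$ and hence at $g$, so $e'\in\cl(H-g)$. By Markov's inequality, $w(P_e)\leq1+\sqrt\eta\,s$ with probability at least $1-2\sqrt\eta-o(1)$. As $\eta$ is arbitrary, a.a.s.\ $w(P_e)\leq1+o(w(\ell))$. The same holds for $P_{e'}$, since $e$ and $e'$ are exchangeable.

{\em Step 3.}
Fix $\varepsilon>0$ and $L$, and take $m=dr+3$. Outside an event of probability $o(1)$, the inequality $s>\varepsilon d$ implies that $(P_e,P_{e'})$ is $L$-rich, because $d\to\infty$. Given $H''$, the pair $(e,e')$ is uniform among pairs of distinct edges. By Lemma~\ref{lem:ST}, $\mathbb{P}[s>\varepsilon d]=O(L^{-1/4})+o(1)$. Now let $L\to\infty$.
\end{proof}

\subsection{Stability of the Hessian rank}
\begin{lemma}\label{lem:stable}
A.a.s.\ there is a $k$-graph $C$ with $|\E\setminus C|=o(R)$, independent of the choice of the generic $\bp$, with the following property. For every $y\in K_1(H)$, there are $u_1,\dots,u_d\in\C^V$ such that
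\begin{equation}\label{eq:square}
x_1^e\,y(e)^2=\sum_{j=1}^dx_j^e\,u_j(e)\qquad(e\in C).
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa(G)$ be the maximum rank of $Q^1_\omega$ over $\omega\in\Omega(G)$. Let $e$ and $H'$ be as in Lemma~\ref{lem:series}. Choose a minor $\Delta(\omega)$ of $Q_\omega^1$ of order $\kappa(H')$ that does not vanish identically on $\Omega(H')$. It is a polynomial of degree at most $kn$.

If $\kappa(H'-g)<\kappa(H')$, then $g$ is not a coloop and $\Delta$ vanishes on the hyperplane $\omega_g=0$. Such edges $g$ therefore lie in at most $kn$ series classes. Since $e$ is uniform in $H'$, for each fixed $\varepsilon>0$ Lemma~\ref{lem:series} gives
\[
\mathbb{P}[\kappa(H)<\kappa(H')]\leq\frac{kn\cdot\varepsilon d}{dr+2}+o(1).
\]
So a.a.s.\ $e\in\cl(H)$ and $\kappa(H+e)=\kappa(H)$. Put
\[
C=\{g\in\cl(H):\kappa(H+g)=\kappa(H)\}\supseteq H.
\]
By Markov's inequality, a.a.s.\ $\nu_H(C)=1-o(1)$, that is, $|\E\setminus C|=o(R)$.

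Choose $\omega\in\Omega(H)$ and a subspace $W$ of dimension $\kappa(H)$ on which $Q_\omega^1$ is nondegenerate. Let $0\neq y\in K_1(H)$, $g\in C$ and $\omega'\in\Omega(H+g)$. The form $Q^1_{\omega+t\omega'}$ has rank at most $\kappa(H)$ for all $t$. Its Gram determinant on $W\oplus\C y$ is therefore zero. This determinant equals
\[
t\det(Q^1_\omega|_W)\,Q^1_{\omega'}(y,y)+O(t^2),
\]
so $Q^1_{\omega'}(y,y)=0$. Since $C\subseteq\cl(H)$, the spaces $\Omega(H+g)$ with $g\in C$ span $\Omega(C)$. Thus $(x_1^ey(e)^2)_{e\in C}$ is orthogonal to every stress of $C$, which is (\ref{eq:square}).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}}
Let $C$ be as in Lemma~\ref{lem:stable}. We take finite differences of (\ref{eq:square}).

\paragraph{A base edge.}
For $o,e\in\E$ and $I\subseteq[k]=\{1,\dots,k\}$, let $e_I$ be the edge that agrees with $e$ on $I$ and with $o$ elsewhere. By averaging, we can choose $o$ so that
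\[
C'=\Big\{e\in\prod_i(V_i-o_i):e_I\in C\text{ for all }I\subseteq[k]\Big\}
\]
omits at most $2^k|\E\setminus C|=o(R)$ edges of $\prod_i(V_i-o_i)$. For a function $h$ on $C$ and $e\in C'$, put
\[
\partial_Ih(e)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}h(e_{I'}).
\]
The operator $\partial_I$ annihilates every function that is independent of some coordinate in $I$. For $z\in\C^V$ and $v\in V_i$, write $\bar z_v=z_v-z_{o_i}$.

Put $\xi_j=x_j/x_1$. Then $(\bar\xi_2,\dots,\bar\xi_d)$ is a generic configuration on $V\setminus o$. By (\ref{eq:standing}), $(n-1)^k-(d-1)k(n-1)\geq R/2$ and $d+r^2=o(R)$. Apply Proposition~\ref{prop:structure}(b) with $n-1$ and $d-1$ in place of $n$ and $d$, and then Lemma~\ref{lem:level}(c). We find that $C'$ has a frozen box $A$, with respect to this configuration, missing $o(n)$ vertices. In particular, $\mu(C'\cap A)=1-o(1)$. The choices of $o$ and $A$ can be made independently of $\bp$.

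\paragraph{The full difference.}
Let $y\in K_1(H)$, and put $b_j=\xi_ju_j$. Dividing (\ref{eq:square}) by $x_1^e$ gives
\[
y(e)^2=u_1(e)+\sum_{j\geq2}\sum_{v\in e}b_{j,v}\,\xi_j^{e-v}\qquad(e\in C).
\]
Since $k\geq3$, the operator $\partial_{[k]}$ annihilates $y(e)^2$ and $u_1(e)$. Hence
\[
\sum_{j\geq2}\bar\xi_j^{\,e}\sum_{v\in e}\bar b_{j,v}/\bar\xi_{j,v}=0\qquad(e\in C').
\]
Thus $(\bar b_j/\bar\xi_j)_{j\geq2}$ is a motion of $C'$. As $A$ is frozen, there are scalars $\lambda_{j,i}$ with $\sum_i\lambda_{j,i}=0$ and $\bar b_{j,v}=\lambda_{j,i}\bar\xi_{j,v}$ for $v\in A_i$. Equivalently, $b_{j,v}=\lambda_{j,i}\xi_{j,v}+\beta_{j,i}$ for all $v\in A_i+o_i$, with suitable scalars $\beta_{j,i}$. Substituting, we get
\begin{equation}\label{eq:reduced}
y(e)^2=u_1(e)+\sum_{j\geq2}\sum_{i=1}^k\beta_{j,i}\,\xi_j^{e-e_i}\qquad\Big(e\in C\cap\prod_i(A_i+o_i)\Big).
\end{equation}

\paragraph{The lower differences.}
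We claim that
\begin{equation}\label{eq:product}
\bar y_{e_a}\bar y_{e_b}=0\qquad(e\in C'\cap A,\ a\neq b).
\end{equation}
Let $\Phi_i=\{e-e_i:e\in C'\cap A\}$. Its size is $(1-o(1))n^{k-1}\geq d+kn$. Applying $\partial_{[k]-i}$ to (\ref{eq:reduced}) gives
\[
\partial_{[k]-i}(y^2)(e)=\sum_{j\geq2}\beta_{j,i}\,\bar\xi_j^{\,e-e_i}\qquad(e\in C'\cap A),
\]
where $y^2$ denotes the function $e\mapsto y(e)^2$.

If $k\geq4$, the left side is zero, and (\ref{eq:vdm}) gives $\beta_{j,i}=0$ for all $j$ and $i$. Applying $\partial_{\{a,b\}}$ to (\ref{eq:reduced}) then gives (\ref{eq:product}).

If $k=3$, the left side is $2\bar y^{\,e-e_i}$. By Lemma~\ref{lem:trisecant}, $(\bar y^\sigma)_{\sigma\in\Phi_i}$ is a multiple of $(\bar\xi_j^{\,\sigma})_{\sigma\in\Phi_i}$ for some $j\geq2$. For each $j$ this is a closed condition on $y$. Since $K_1(H)$ is irreducible, a single $j$ works for all $y\in K_1(H)$. But $K_1(H)$ is unchanged when $x_2,\dots,x_d$ are permuted, so by genericity every $j\geq2$ works. The vectors for $j=2$ and $j=3$ are not proportional. Hence $\bar y^\sigma=0$ on $\Phi_i$ for each $i$, which is (\ref{eq:product}).

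\paragraph{Conclusion.}
Take $y$ general in $K_1(H)$, and put $\theta=1-\mu(C'\cap A)=o(1)$. By (\ref{eq:product}), at most one class contains more than $\sqrt\theta\,n$ vertices of the support of $\bar y$. Let $V_i$ be this class, or any class if there is none. Let $B_0$ be the part of the support outside $V_i$. Then every vector of $K_1(H)$ is constant on $V_a\setminus B_0$ for $a\neq i$. Permuting $x_1,\dots,x_d$ gives the same statement, with the same $i$ and $B_0$, for every $K_j(H)$. \qed

\section{Rigidity Threshold}\label{sec:main}
Let $d\geq1$ satisfy (\ref{eq:range}), and put $D=\max\{d,\lceil\sqrt{\log n}\rceil\}$. Then $D$ satisfies (\ref{eq:standing}). If $D>d$, then a.a.s.\ $Dr+1\leq M_1\leq M_d$, by the coupon collector bound. So in all cases, a.a.s.
\begin{equation}\label{eq:D}
Dr\leq\max\{M_d,dr\}\qquad\text{and}\qquad Dr+1\leq\max\{M_d,dr+1\}.
\end{equation}

\subsection{Threshold for local rigidity}
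\begin{theorem}\label{thm:local}
A.a.s.\ $\rho_d(G_m)=dr$ if and only if $m\geq\max\{M_d,dr\}$.
\end{theorem}
\begin{proof}
If $m<dr$, the rank is less than $dr$. If $m<M_d$, a vertex of degree less than $d$ supports a nonzero motion, so $F(G_m)\neq\E$.

For the converse, a.a.s.\ $G_{Dr}$ has a frozen box in ${\cal T}_D$ missing $o(n)$ vertices, by Proposition~\ref{prop:giant}. This box is also frozen in ${\cal T}_d$, since a motion in dimension $d$ can be padded with zeros. By (\ref{eq:D}) and Lemmas~\ref{lem:extension} and~\ref{lem:absorb}(a), the box grows one vertex at a time to $\E$ in $G_m$ whenever $m\geq\max\{M_d,dr\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:local}, $\rho_d(\E)=dr$ for large $n$. Suppose $\rho_d(G)=dr$. By Lemma~\ref{lem:fiber}, each component of the fiber of $f_G$ has dimension $d(k-1)$ and contains a configuration without zero coordinates. It is therefore the closure of an orbit of the $d(k-1)$-dimensional group that rescales the factors of each term without changing the term. So each of the finitely many components gives one tensor.

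If $\rho_d(G)<dr$, the constant rank theorem over $\mathbb{F}$ gives a curve through $\bp$ on which $f_G$ is constant and $f_\E$ is not. So there are infinitely many completions.
\end{proof}

\subsection{Threshold for global rigidity}
The first lemma is a form of the contact locus argument of~\cite{CC,CO}; compare Connelly's stress argument~\cite{Con}.

\begin{lemma}\label{lem:contact}
If $f_G(\bq)=f_G(\bp)$ with $\bq=(z_1,\dots,z_d)$, then for each $l$ there are $u_j\in K_j(G)$ such that
\[
z_l^e=\sum_{j=1}^dx_j^e\,u_j(e)\qquad(e\in G).
\]
\end{lemma}
\begin{proof}
Obtain $\bq(s)$ from $\bq$ by multiplying the coordinates of $z_l$ on $V_1$ by $1+s$. Then $t(s):=f_G(\bq(s))=t+s(z_l^e)_{e\in G}$, and the image of $df_G$ at $\bq(s)$ is constant for small $s$. By Lemma~\ref{lem:fiber}, this image is the tangent space of ${\cal S}$ at $t(s)$.

Since $f_G$ is a submersion onto ${\cal S}$ at $\bp$, there is an analytic curve $\bp(s)$ with $\bp(0)=\bp$ and $f_G(\bp(s))=t(s)$. The image of $df_G$ at $\bp(s)$ is the same constant tangent space. So every $\omega\in\Omega(G)$ satisfies
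\[
\sum_e\omega_e\,x_j(s)^e\,y(e)=0\qquad\text{for all $j$, all $y$ and small $s$}.
\]
Write $\dot x_j(0)=x_ju_j$. Differentiating the last identity gives $u_j\in\ker Q^j_\omega$. Differentiating $f_G(\bp(s))=t(s)$ gives the stated formula.
\end{proof}

The next lemma deals with the one class left free by Proposition~\ref{prop:kernel}. Its proof uses sample compression~\cite{LW}.

\begin{lemma}\label{lem:links}
Assume (\ref{eq:standing}), and fix $0<\eta\leq\delta_0$. A.a.s.\ $H=G_{dr+1}$ has the following property. Let $i\in[k]$, let $B_0\subseteq V\setminus V_i$ have size at most $\eta n$, and let $z\in(\C^*)^V$. Suppose that there are scalars $c_{v,j}$ for $v\in V_i$ such that
\begin{equation}\label{eq:link}
z^\sigma=\sum_{j=1}^dc_{v,j}\,x_j^\sigma\qquad\text{whenever }v\in V_i,\ \sigma+v\in H,\ \sigma\cap B_0=\emptyset .
\end{equation}
Then, for some $j$, the vector $z/x_j$ has a level set of size at least $(1-3\eta)n$ in every $V_a$ with $a\neq i$.
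\end{lemma}
\begin{proof}
Condition on the first $\lceil dr/2\rceil$ edges, and assume that they satisfy Lemma~\ref{lem:typical}(b). Fix $i$ and $B_0$. Let $A_i$ be the set of $v\in V_i$ with $\deg_{B_0}(v)\geq d$ among these edges, so $|A_i|\geq(1-\eta)n$.

For $v\in A_i$, fix $d$ such edges. By (\ref{eq:vdm}), their equations in (\ref{eq:link}) determine $c_{v,j}=c_{v,j}(z)$ as polynomials of degree at most $k-1$ in $z$. For $e=\sigma+v\in\E$ with $v\in A_i$ and $\sigma\cap B_0=\emptyset$, put
\[
\phi_e(z)=z^\sigma-\sum_jc_{v,j}(z)\,x_j^\sigma .
\]
For all other $e$, put $\phi_e=0$. A vector satisfying (\ref{eq:link}) is a common zero of $\{\phi_e:e\in H\}$. We claim that a.a.s., for all $i$ and $B_0$, every such common zero has $\phi_e(z)\neq0$ for at most $\eta M$ edges $e\in\E$.

Given a common zero $z$, start with $W=\C^V$ and scan the edges of $H$ in order. Whenever $\phi_e$ does not vanish identically on $W$, replace $W$ by an irreducible component of $W\cap\{\phi_e=0\}$ containing $z$. The dimension drops each time, so this happens at a set $\Sigma$ of at most $kn$ positions. By B\'ezout's inequality, the edges at these positions leave at most $k^{kn}$ candidates for the final $W$.

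Fix $\Sigma$, and expose the edges at its positions as well. Fix a candidate $W$ on which $\phi_e$ vanishes for every exposed edge. Suppose that $\phi_e|_W\not\equiv0$ for more than $\eta M$ edges of $\E$. At least $dr/2-kn$ edges of $H$ are unexposed, and the probability that they all avoid these edges is at most $\ee^{-\eta(dr/2-kn)}$. The number of choices of $(i,B_0,\Sigma,W)$ is $\ee^{O(n\log d)}$. This proves the claim.

By averaging, some $v\in A_i$ has $\phi_{\sigma+v}(z)\neq0$ for at most $2\eta n^{k-1}$ tuples $\sigma$. So $z^\sigma=\sum_jc_{v,j}x_j^\sigma$ on a family $\Phi$ of at least $(1-3\eta)n^{k-1}\geq d+kn$ tuples. By Lemma~\ref{lem:trisecant}, $(z/x_j)^\sigma$ is constant on $\Phi$ for some $j$. The level sets are now obtained as in Lemma~\ref{lem:level}(a).
\end{proof}

\begin{prop}\label{prop:global}
Assume (\ref{eq:standing}), and let $H=G_{dr+1}$. A.a.s.\ every $\bq$ with $f_H(\bq)=f_H(\bp)$ agrees with $\bp$ on a box missing at most $\delta_0n$ vertices.
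\end{prop}
\begin{proof}
Put $\eta=\delta_0/(4k)$. Assume the conclusions of Lemma~\ref{lem:typical}(b), Lemma~\ref{lem:links} and Proposition~\ref{prop:kernel}, the last with $|B_0|\leq\eta n$ and, say, $i=1$. The desired conclusion is a Zariski closed condition on $\bq$. By Lemma~\ref{lem:fiber}, we may therefore assume that $\bq$ has no zero coordinate.

Fix $l$. The vectors $u_j$ in Lemma~\ref{lem:contact} are constant on each $V_a\setminus B_0$ with $a\geq2$. Dividing the formula of that lemma by $z_{l,v}$ for $v\in V_1$ shows that $z_l$ satisfies (\ref{eq:link}). Let $\pi(l)$ be the index given by Lemma~\ref{lem:links}. Let $B_l'$ consist of $B_0$ and the vertices of $V\setminus V_1$ outside the large level sets of $z_l/x_{\pi(l)}$. For some $\gamma_l\neq0$,
\begin{equation}\label{eq:prop}
z_l^\sigma=\gamma_l\,x_{\pi(l)}^\sigma
\end{equation}
holds for all $\sigma\in V_2\times\dots\times V_k$ avoiding $B_l'$.

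We next find one small exceptional set that serves all $l$. Put
\[
B_l=B_l'\cup\{v\in V_1:\deg_{B_l'}(v)\leq d\},
\]
so that $|B_l|\leq3k\eta n\leq\delta_0n$. For $v\in V_1\setminus B_l$, compare (\ref{eq:link}) with (\ref{eq:prop}) on $d$ edges at $v$. By (\ref{eq:vdm}), $c_{v,\pi(l)}=\gamma_l$ and all other $c_{v,j}$ vanish. So (\ref{eq:prop}) holds whenever $\sigma+v\in H$, $v\notin B_l$ and $\sigma\cap B_0=\emptyset$.

It follows that $\deg_{B_l}(u)=0$ for every $u\in B_l'\setminus B_0$. Indeed, an edge counted by $\deg_{B_l}(u)$ would force $u$ into the large level set of its class. The vertices of $B_l\cap V_1$ have $\deg_{B_l}\leq d$ by definition. Lemma~\ref{lem:union} now shows that $B=\bigcup_{l=1}^dB_l$ has size at most $2\eta n$.

Let $A_a=V_a\setminus B$ for $a\geq2$, and let $A_1=\{v\in V_1:\deg_B(v)\geq d\}$. The box $A$ misses at most $3\eta n$ vertices. For $v\in A_1$, the equation $f_H(\bq)=f_H(\bp)$ and (\ref{eq:prop}) give
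\[
\sum_l\gamma_lz_{l,v}\,x_{\pi(l)}^\sigma=\sum_jx_{j,v}\,x_j^\sigma
\]
for $d$ distinct tuples $\sigma$. By (\ref{eq:vdm}), $x_{j,v}=\sum_{l:\pi(l)=j}\gamma_lz_{l,v}$ for every $j$. As $x_{j,v}\neq0$, the map $\pi$ is onto, and hence it is a permutation. Therefore $z_l^e=x_{\pi(l)}^e$ for all $e\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G=G_m$ with $m=\max\{M_d,dr+1\}$, and suppose $f_G(\bq)=f_G(\bp)$. Append the same $D-d$ vectors to $\bp$ and to $\bq$, chosen so that the extension of $\bp$ is generic. By (\ref{eq:D}) and Proposition~\ref{prop:global} in dimension $D$, a.a.s., for all such $\bq$, the two extensions agree on a box missing at most $\delta_0n$ vertices. In other words, the two multisets of rank-one terms coincide on this box. Cancelling the appended terms shows that $\bq$ agrees with $\bp$ there. By Lemmas~\ref{lem:extension} and~\ref{lem:absorb}(b), the box grows to $\E$. So $G$ is globally rigid.
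\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (b) follows from Theorem~\ref{thm:main}, the last assertion of Lemma~\ref{lem:extension}, and the fact that $\rho_d(G)<dr$ gives infinitely many completions.

For fixed $d$, a.a.s.\ $M_d>dr$, so unique recovery occurs exactly at time $M_d$. If edges are drawn with replacement, the $k$ classes perform independent coupon collector processes. Erd\H{o}s and R\'enyi~\cite{ER} proved that, after $n(\log n+(d-1)\log\log n+c)$ draws, each of $n$ coupons has appeared $d$ times with probability tending to $\exp(-\ee^{-c}/(d-1)!)$. The expected number of repeated edges is $O(\log^2n)$, and the expected number of those containing a vertex of degree less than $d$ is at most $n^{-1+o(1)}$. So repetitions do not affect the limit, and (a) follows.
\end{proof}

\section{Concluding Remarks}
Two questions are not settled here.

First, when $M_d\leq dr$, Theorem~\ref{thm:main} does not decide whether uniqueness occurs at time $dr$ or at time $dr+1$. Over $\C$ we expect $dr+1$, since a square polynomial system usually has several solutions, but we have not proved this.

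Second, condition (\ref{eq:range}) omits the ranks within $O(n^{k-2})$ of $n^k/r$. Extending Theorem~\ref{thm:main}(a) to all $d\leq n^k/r$ would in particular prove the non-defectivity of the corresponding secant varieties of balanced Segre varieties for large $n$. For general $k$, this is part of the conjecture of Abo, Ottaviani and Peterson~\cite{AOP}.

\end{document}
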